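\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Large central values of Dirichlet $L$-functions]{Large central values of Dirichlet $L$-functions beyond the square-root barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We improve the $\Omega$-result of de la Bret\`eche and Tenenbaum for central values of Dirichlet $L$-functions. For every $c<\sqrt5/2$ and all primes $q$ outside a power-saving exceptional set, there are characters modulo $q$ of either parity with
\[ |L(1/2,\chi)|\ge \exp\big(c\sqrt{\log q\log\log\log q/\log\log q}\big). \]
The range previously known was $c<1$, which corresponds to resonators with at most $\sqrt q$ terms. We admit almost $q^{5/8}$ terms by finding cancellation between the resonator and the root numbers. The main combinatorial input is a bound for the additive energy of fractions with very smooth denominators.
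\end{abstract}

\maketitle

\section{Introduction}

Soundararajan's resonance method \cite{S} produces large values in a family of $L$-functions by comparing two weighted averages. Aistleitner \cite{A} saw that the weight may be built from very large integers, as long as there are not too many of them. Bondarenko and Seip \cite{BS} developed this idea to show that $\log|\zeta(1/2+it)|$ reaches the order
\[ \Phi(T):=\sqrt{\frac{\log T\log\log\log T}{\log\log T}} \]
on $[0,T]$. Refining their construction, de la Bret\`eche and Tenenbaum \cite{BT} proved that
\begin{equation}\label{zeta}
\max_{0\le t\le T}|\zeta(1/2+it)|\ge \exp\big((\sqrt2+o(1))\Phi(T)\big)
\end{equation}
and that, for primes $q\to\infty$,
\begin{equation}\label{old}
\max_{\substack{\chi \bmod q,\ \chi\ne\chi_0\\ \chi(-1)=1}}|L(1/2,\chi)|\ge \exp\big((1+o(1))\Phi(q)\big).
\end{equation}

The two constants differ for a simple reason. A resonator with $T^\theta$ or $q^\theta$ terms yields the constant $\sqrt{2\theta}$. For the zeta function, any $\theta<1$ is allowed, while at the central point the known arguments stop at $\theta=1/2$. It has remained open whether the constant $1$ in \eqref{old} can be increased, even along a sequence of moduli. We show that it can be increased for almost all primes, by making every $\theta<5/8$ admissible.

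\section{Statement of the main result}

The following theorem is unconditional.

\begin{thm}\label{main}
Let $0<c<\sqrt5/2$ and $\varepsilon>0$. All but $O_{c,\varepsilon}(Q^{3/8+c^2/2+\varepsilon})$ primes $q\le Q$ have the following property. For each $\nu\in\{0,1\}$ and each real $\phi$, there is a nonprincipal character $\chi$ modulo $q$ with $\chi(-1)=(-1)^\nu$ such that
\[ \re\big(e^{-i\phi}L(1/2,\chi)\big)\ge \exp\big(c\,\Phi(q)\big). \]
\end{thm}

Since $3/8+c^2/2<1$, the conclusion holds for almost all primes. In particular,
\[ \limsup_{\substack{q\to\infty\\ q\text{ prime}}}\ \max_{\substack{\chi\bmod q\\ \chi\neq\chi_0}}\frac{\log|L(1/2,\chi)|}{\Phi(q)}\ge\frac{\sqrt5}{2}=1.118\ldots . \]

Apart from \eqref{old}, the closest earlier result is due to Dong and Zhao \cite{DZ}. They obtain every $c<1$ for $\re L(1/2,\chi)$, with even characters for all large primes and with odd characters outside a power-saving exceptional set. We share two devices with the work of Dong, Yang, Zhao, and Zhou \cite{DYZZ} on small values in $1/2<\sigma\le1$: the resonator is truncated according to its entropy, and unwanted congruences are removed by averaging over the modulus. The new step is the treatment of the root numbers in Section~\ref{roots}. We do not improve \eqref{old} for every prime, and we do not reach the constant $\sqrt2$ of \eqref{zeta}.

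The only fact about $L$-functions that we need on the critical line is the approximate functional equation (see \cite[Theorem 5.3]{IK}). If $\chi$ is primitive modulo $q$, $\chi(-1)=(-1)^\nu$, and $X>0$, then
\begin{equation}\label{afe}
L(1/2,\chi)=\sum_{k\ge1}\frac{\chi(k)}{\sqrt k}W\Big(\frac kX\Big)+\frac{\tau(\chi)}{i^\nu\sqrt q}\sum_{h\ge1}\frac{\overline\chi(h)}{\sqrt h}W\Big(\frac{hX}{q}\Big).
\end{equation}
Here $\tau(\chi)$ is the Gauss sum and
\[ W(x):=\frac{1}{\Gamma(1/4+\nu/2)}\int_{\pi x^2}^\infty t^{1/4+\nu/2}e^{-t}\,\frac{dt}{t}. \]
Thus $0\le W\le1$, $W(x)\to1$ as $x\to0$, and $W(x)\ll e^{-x^2}$.

We end this section by fixing notation. We write $\log_j$ for the $j$-fold iterated logarithm and $\omega(n)$ for the number of distinct prime factors of $n$. The parameter $Q$ tends to infinity, $q$ is a prime in $(Q,2Q]$, and $\delta$ is fixed with $0<\delta<1/16$. We set
\[ N:=Q^{1/16-\delta},\qquad X:=Q^{3/4},\qquad K:=Q^{3/4}\log Q,\qquad H:=2Q^{1/4}\log Q. \]
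The relation $A\lesssim B$ means that $|A|\le Q^{o(1)}B$. All estimates may depend on $\delta$ but are uniform in $q$, $\nu$, and $\phi$. A fraction $x$ with denominator prime to $q$ is regarded as a residue modulo $q$. This gives meaning to $\chi(x)$ and to $e_q(x)$, where $e_q(n):=e^{2\pi i n/q}$ for integers $n$.

\section{The resonance method modulo a prime---general considerations}

Fix $\nu$, and put
\[ \E F:=\frac{2}{q-1}\sum_{\substack{\chi\ne\chi_0\\ \chi(-1)=(-1)^\nu}}F(\chi). \]
Orthogonality and the identity $\tau(\chi_0)=-1$ give, for $x\not\equiv0 \pmod q$,
\begin{align}
\E\,\chi(x)&=\mathbf 1_{x\equiv1}+(-1)^\nu\mathbf 1_{x\equiv-1}-\frac{2(1-\nu)}{q-1},\label{orth1}\\
\E\,\tau(\chi)\overline\chi(x)&=e_q(x)+(-1)^\nu e_q(-x)+\frac{2(1-\nu)}{q-1}.\label{orth2}
\end{align}

Let $r$ be a nonnegative function on the positive rationals, supported on finitely many fractions composed of primes below $Q$, and such that
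\begin{equation}\label{norm}
r(1/u)=r(u),\qquad \sum_u r(u)^2\le1.
\end{equation}
Let $\xi$ be a homomorphism from the positive rationals to the unit circle; it will serve only to produce the angle $\phi$. Our resonator is
\[ R(\chi):=\sum_u r(u)\xi(u)\chi(u), \]
which is real by \eqref{norm}. We define
\[ S_1:=\E\,R(\chi)^2,\qquad S_2:=\E\,L(1/2,\chi)R(\chi)^2. \]
If $S_2\ne0$, then $S_1>0$, and some nonprincipal character of the given parity satisfies
\begin{equation}\label{ratio}
\re\big(e^{-i\phi}L(1/2,\chi)\big)\ge \frac{\re(e^{-i\phi}S_2)}{S_1}.
\end{equation}

Three quantities govern this ratio. They are the diagonal weights, the off-diagonal congruences, and the dual sums:
\begin{align*}
w(k)&:=\frac1{\sqrt k}\sum_u r(u)r(ku),\\
C(q)&:=\sum_{k\le K}\frac1{\sqrt k}\sum_{\substack{ku\equiv\pm v \ (\mathrm{mod}\ q)\\ ku\ne v}}r(u)r(v),\\
D^{\pm}(q)&:=\sum_{h\le H}\frac{W(hX/q)}{\sqrt h}\sum_{u,v}r(u)r(v)\overline{\xi(uv)}\,e_q(\pm huv).
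\end{align*}
We also write $\|r\|_1:=\sum_u r(u)$.

\begin{lem}\label{moments}
We have $S_1\le1+C(q)$ and
\[ S_2=\sum_{k\le K}W\Big(\frac kX\Big)w(k)\overline{\xi(k)}+O\Big(C(q)+\frac{\|r\|_1^2\sqrt K}{Q}+\frac{|D^+(q)|+|D^-(q)|}{\sqrt Q}\Big). \]
\end{lem}

\begin{proof}
Write $R(\chi)^2=\sum_{u,v}r(u)r(v)\xi(u/v)\chi(u/v)$. The bound for $S_1$ follows from \eqref{orth1} and \eqref{norm}, because the last term in \eqref{orth1} contributes $-2(1-\nu)R(\chi_0)^2/(q-1)\le0$.

In \eqref{afe}, the terms with $k>K$ or $h>H$ add up to $O(Q^{-10})$. We apply \eqref{orth1} to what remains of the first sum. The terms with $ku=v$ give the main term, and the rest is covered by the first two error terms. For the second sum, we use \eqref{norm} to write
\[ R(\chi)^2=\sum_{u,v}r(u)r(v)\overline{\xi(uv)}\,\overline\chi(uv) \]
and apply \eqref{orth2}. The two exponentials give $D^\pm(q)$, and the last term is absorbed by the second error term.
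\end{proof}

The barrier is now visible. With a general $X$, the principal character costs about $\|r\|_1^2\sqrt X/q$, and a termwise estimate of the dual sums costs about $\|r\|_1^2/\sqrt X$. Both are small only if $\|r\|_1^2<\sqrt q$. Our choice of $X$ makes the first cost acceptable up to $\|r\|_1^2=Q^{5/8}$, so we must obtain cancellation in $D^\pm(q)$.

\section{Construction of the resonator}

\subsection{The weights and their support}
We take the weights at the primes essentially from \cite{BS}. As in \cite{BT}, each prime may occur in either the numerator or the denominator. We add one feature: numerators and denominators will split into two factors, ranging over sets of size about $N^4$ and $N$.

Put $j_p:=\log p-\log_2N-\log_3N$, and let $\cP$ be the set of primes with
\[ \log_3N<j_p\le\frac{\log_2N}{\log_3N}. \]
Its largest element is $y=(\log Q)^{1+o(1)}$. Let $\cP_2$ consist of the primes in $\cP$ that are congruent to $\pm1$ modulo $11$, and let $\cP_1:=\cP\setminus\cP_2$. On the square-free integers composed of primes in $\cP$, define a multiplicative function by
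\[ \rho(p):=\sqrt{\frac{5\log N\log_2N}{\log_3N}}\ \frac1{j_p\sqrt p}, \]
and put $I(m):=-2\log\rho(m)$. Since $\rho(p)^2=5e^{-j_p}/(j_p^2\log_3N)$, we have, uniformly in $\cP$ for large $N$,
\begin{equation}\label{local}
I(p)=(1+o(1))j_p,\qquad \log_3N\le I(p)\le\log_2N,\qquad \frac{1}{\rho(p)\sqrt p}\le\frac1{\log_2N}.
\end{equation}
In particular, $\rho(p)^2\le1/\log_2N$.

The prime number theorem for progressions modulo $11$ gives
\[ \sum_{p\in\cP_i}\frac1{pj_p}=(\kappa_i+o(1))\frac{\log_3N}{\log_2N},\qquad \kappa_1:=\frac45,\quad\kappa_2:=\frac15. \]
It follows that
\begin{align}
\mu_i&:=\sum_{p\in\cP_i}\rho(p)^2I(p)=(5\kappa_i+o(1))\log N,\label{mu}\\
\Delta&:=2\sum_{p\in\cP}\frac{\rho(p)}{\sqrt p}=(2\sqrt5+o(1))\Phi(N).\label{Delta}
\end{align}
From \eqref{local} and \eqref{mu}, we also get
\begin{equation}\label{small}
\sum_{p\in\cP}\rho(p)^2=o(\log Q).
\end{equation}

Let $\cM_i$ be the set of square-free $m$, composed of primes in $\cP_i$, for which
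\[ |I(m)-\mu_i|\le\frac{\log N}{\log_3N}. \]
Let $\cM:=\{bg:\ b\in\cM_1,\ g\in\cM_2\}$ and $Z:=\prod_{p\in\cP}(1+2\rho(p)^2)$. We define
\[ r(a/d):=Z^{-1/2}\rho(a)\rho(d)\qquad\text{for coprime } a,d\in\cM, \]
and $r(u):=0$ for all other $u$. Then \eqref{norm} holds.

\begin{lem}\label{sizes}
Uniformly for $b\in\cM_1$, $g\in\cM_2$, and $m\in\cM$, we have
\[ \rho(b)=N^{-2+o(1)},\qquad \rho(g)=N^{-1/2+o(1)},\qquad \omega(m)=o(\log Q). \]
Moreover, $|\cM_1|\lesssim N^4$, $|\cM_2|\lesssim N$, and $\|r\|_1^2\lesssim N^{10}$.
\end{lem}

\begin{proof}
The first two assertions follow from \eqref{mu}, and the third from $\omega(m)\le I(m)/\log_3N$. By \eqref{small},
\[ \sum_{m\in\cM_i}\rho(m)^2\le\prod_{p\in\cP}(1+\rho(p)^2)\lesssim1, \]
which gives the bounds for $|\cM_i|$. Finally, $\|r\|_1^2\le|\cM|^2$ by \eqref{norm} and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The diagonal}
From now on, we assume that $|\phi|\le\pi$ and take $\xi(p):=e^{-i\phi/\Delta}$ for every prime $p$.

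\begin{lem}\label{diagonal}
There is a number $G=\exp\big((2\sqrt5+o(1))\Phi(N)\big)$ such that
\[ \sum_{k\le K}W(k/X)w(k)\overline{\xi(k)}=(e^{i\phi}+o(1))G. \]
\end{lem}

\begin{proof}
Set
\[ G:=\frac1Z\prod_{p\in\cP}\Big(1+2\rho(p)^2+\frac{2\rho(p)}{\sqrt p}\Big)=\exp\big((1+o(1))\Delta\big), \]
which has the stated size by \eqref{Delta}. If $r(u)r(ku)\ne0$, then the pair formed by the exponents of $p\in\cP$ in $u$ and in $ku$ is one of
\begin{equation}\label{pairs}
(0,0),\quad(1,1),\quad(-1,-1),\quad(0,1),\quad(-1,0),\quad(-1,1).
\end{equation}
The corresponding local factors of $Zr(u)r(ku)/\sqrt k$ are
\begin{equation}\label{factors}
1,\quad\rho(p)^2,\quad\rho(p)^2,\quad\frac{\rho(p)}{\sqrt p},\quad\frac{\rho(p)}{\sqrt p},\quad\frac{\rho(p)^2}{p}.
\end{equation}
All primes in $\cP$ exceed $\log N$, so $\sum_p\rho(p)^2/p=o(1)$ by \eqref{small}. Hence
\begin{equation}\label{upper}
\sum_{k\ge1}w(k)\le(1+o(1))G.
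\end{equation}

For a matching lower bound, choose one of the first five pairs in \eqref{pairs}, independently for each $p\in\cP$, with probabilities proportional to \eqref{factors}. This defines a random fraction $u$ and a random square-free integer $k$. Let $n$ be the numerator or the denominator of either $u$ or $ku$. By \eqref{local}, the independent events $p\mid n$ have probabilities
\[ \rho(p)^2\big(1+O(1/\log_2N)\big). \]
If $n_i$ is the part of $n$ composed of primes in $\cP_i$, then $I(n_i)$ has mean $\mu_i+O(\log N/\log_2N)$ and variance $O(\log N\log_2N)$. Chebyshev's inequality shows that $n_i\in\cM_i$ with probability $1-o(1)$. Likewise, $\omega(k)$ has mean $(1+o(1))\Delta$ and variance at most $\Delta$.

Thus, with probability $1-o(1)$, we have both $r(u)r(ku)\ne0$ and $\omega(k)=(1+o(1))\Delta$. Each such outcome has probability $r(u)r(ku)/(G\sqrt k)$. Consequently, the square-free $k$ with $\omega(k)=(1+o(1))\Delta$ contribute at least $(1-o(1))G$ to \eqref{upper}, and all other $k$ contribute $o(G)$. The former satisfy $k\le y^{2\Delta}=Q^{o(1)}$ whenever $w(k)\ne0$. For them, we therefore have $k\le K$, $W(k/X)=1+o(1)$, and $\overline{\xi(k)}=e^{i\phi}+o(1)$. The lemma follows.
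\end{proof}

\section{Cancellation against the root numbers}\label{roots}

\subsection{Two counting problems over the rationals}
In $D^\pm(q)$, write $u=a/(bg)$ and $v=a'/d'$, with $a,a',d'\in\cM$, $b\in\cM_1$, and $g\in\cM_2$. We group the variables as follows:
\begin{equation}\label{split}
huv=x(t)\cdot\frac hb,\qquad x(t):=\frac{aa'}{d'g},\qquad t=(a,a',d',g)\in\cT:=\cM^3\times\cM_2.
\end{equation}
By Lemma~\ref{sizes}, there are $|\cT|\lesssim N^{16}=Q^{1-16\delta}$ values of $t$, and there are $\lesssim Q^{1/2-4\delta}$ fractions $h/b$. We will bound the resulting bilinear sum by a second moment in the first variable and a fourth moment in the second.

Reducing a sum with reciprocals to a count of additive relations by H\"older's inequality is the method of Karatsuba \cite{K}; see also \cite{BG}. It matters that $b$ is taken from a denominator. In a linear relation between fractions, a prime must occur in at least two of the reduced denominators if it occurs in one, a principle used systematically by Montgomery and Vaughan \cite{MV}. Numerators obey no such restriction.

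\begin{lem}\label{mult}
The number of pairs $t_1,t_2\in\cT$ with $x(t_1)=x(t_2)$ is $\lesssim N^{16}$.
\end{lem}

\begin{proof}
The equation reads $a_1a_1'd_2'g_2=a_2a_2'd_1'g_1$. The four variables on the left can be chosen in $|\cT|$ ways. Their product has $o(\log Q)$ prime factors counted with multiplicity, and so it has at most $4^{o(\log Q)}\lesssim1$ factorizations into four factors.
\end{proof}

\begin{lem}\label{add}
Let $1\le Y\le Q$. The number of solutions of
\begin{equation}\label{energy}
\frac{h_1}{b_1}+\frac{h_2}{b_2}=\frac{h_3}{b_3}+\frac{h_4}{b_4},\qquad 1\le h_i\le Y,\quad b_i\in\cM_1,
\end{equation}
is $\lesssim N^8Y^2+N^4Y^3$.
\end{lem}

\begin{proof}
Let $\cS$ be the set of positive integers up to $6Q^3$ with no prime factor above $y$. For each fixed $0<\sigma<1$, Rankin's bound gives
\[ |\cS|\le(6Q^3)^\sigma\prod_{p\le y}(1-p^{-\sigma})^{-1}\le(6Q^3)^\sigma\exp\big(O_\sigma(y^{1-\sigma})\big). \]
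Since $y^{1-\sigma}=o(\log Q)$ and $\sigma$ is arbitrary, we have $|\cS|\lesssim1$.

We first count the quadruples $(b_1,\dots,b_4)$ for which \eqref{energy} has a solution. Let $s_i$ be the product of the primes that divide $b_i$ and none of the other three denominators. Each of these primes must divide $h_i$, so $s_i\le Y$ and $s_i\in\cS$. Every remaining prime factor of $b_1b_2b_3b_4$ divides two, three, or four of the $b_i$. As $\rho\le1$, the sum of $\rho(b_1)\rho(b_2)\rho(b_3)\rho(b_4)$ over these quadruples is at most
\[ |\cS|^4\prod_{p\in\cP}\big(1+6\rho(p)^2+4\rho(p)^3+\rho(p)^4\big)\lesssim1, \]
by \eqref{small}. Each term of this sum is $N^{-8+o(1)}$ by Lemma~\ref{sizes}. Hence there are $\lesssim N^8$ such quadruples.

Now fix a quadruple, and consider the real span of its solutions $(h_1,\dots,h_4)$. If the span has dimension at most two, then it projects injectively onto some pair of coordinates, and there are at most $Y^2$ solutions. These quadruples contribute $\lesssim N^8Y^2$ in all.

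Otherwise, there are three linearly independent solutions. The vector
\[ (1/b_1,\,1/b_2,\,-1/b_3,\,-1/b_4) \]
is orthogonal to them, so it is proportional to the vector of their signed $3\times3$ minors. These minors are integers of modulus at most $6Y^3$. Therefore each ratio $b_i/b_1$, in lowest terms, has numerator and denominator at most $6Y^3$, and both belong to $\cS$. There are at most $|\cM_1||\cS|^6\lesssim N^4$ quadruples of this kind, and each has at most $Y^3$ solutions.
\end{proof}

\subsection{Passage to congruences}
We say that a prime $q\in(Q,2Q]$ is \emph{good} if the following three conditions hold.
\begin{itemize}
\item[(i)] $C(q)\le1$.
\item[(ii)] At most $N^{16}$ pairs $t_1,t_2\in\cT$ satisfy $x(t_1)\equiv x(t_2)\pmod q$ and $x(t_1)\ne x(t_2)$.
\item[(iii)] For each $Y=1,2,4,\ldots$ with $Y\le2H$, at most $N^4Q^{1/4}Y^2$ tuples satisfy \eqref{energy} as a congruence modulo $q$ but not as an equation.
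\end{itemize}
These conditions involve neither $\nu$ nor $\phi$.

\begin{lem}\label{good}
The number of primes in $(Q,2Q]$ that are not good is $\lesssim Q^{1-10\delta}$.
\end{lem}

\begin{proof}
Every $m\in\cM$ satisfies $m\le y^{\omega(m)}\le\exp((\log Q)^2)$. A tuple counted in (i), (ii), or (iii) forces $q$ to divide the numerator of a nonzero fraction, namely
\[ (ku)^2-v^2,\qquad x(t_1)-x(t_2),\qquad\text{or}\qquad \frac{h_1}{b_1}+\frac{h_2}{b_2}-\frac{h_3}{b_3}-\frac{h_4}{b_4}. \]
This numerator has modulus at most $\exp(O((\log Q)^2))$. Each tuple is therefore counted for $O(\log Q)$ primes $q>Q$.

It follows that the quantities in (i), (ii), and (iii), summed over $q$, are respectively
\[ \lesssim\|r\|_1^2\sqrt K\lesssim N^{10}Q^{3/8},\qquad\lesssim N^{32},\qquad\lesssim N^{16}Y^4. \]
There are $O(\log Q)$ values of $Y$, and all are $\lesssim Q^{1/4}$. By Markov's inequality, the numbers of primes that fail the three conditions are respectively
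\[ \lesssim N^{10}Q^{3/8}=Q^{1-10\delta},\qquad\lesssim N^{16}=Q^{1-16\delta},\qquad\lesssim N^{12}Q^{1/4}=Q^{1-12\delta}.\qedhere \]
\end{proof}

\subsection{The dual sums}
We can now prove the estimate that takes us past the barrier.

\begin{lem}\label{dual}
If $q$ is good, then $D^\pm(q)\lesssim Q^{1/2-3\delta}$.
\end{lem}

\begin{proof}
Let $Y\le2H$ be a power of two. For arbitrary coefficients $\alpha,\beta,\gamma$ of modulus at most $1$, put
\[ F(z):=\sum_{b\in\cM_1}\sum_{h\le Y}\beta(b)\gamma(h)e_q(\pm zh/b),\qquad \Sigma:=\sum_{t\in\cT}\alpha(t)F(x(t)). \]
Let $n(z)$ be the number of $t\in\cT$ with $x(t)\equiv z\pmod q$. Lemma~\ref{mult} and condition (ii) give
\[ \sum_{z\bmod q}n(z)\lesssim N^{16},\qquad\sum_{z\bmod q}n(z)^2\lesssim N^{16}. \]
By orthogonality, $\sum_z|F(z)|^4$ is at most $q$ times the number of solutions of \eqref{energy} modulo $q$. Since $N^4\le Q^{1/4}$ and $Y\lesssim Q^{1/4}$, Lemma~\ref{add} and condition (iii) give
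\[ \sum_{z\bmod q}|F(z)|^4\lesssim Q^{5/4}N^4Y^2. \]
H\"older's inequality now yields
\begin{equation}\label{bilinear}
|\Sigma|\le\Big(\sum_zn(z)\Big)^{1/2}\Big(\sum_zn(z)^2\Big)^{1/4}\Big(\sum_z|F(z)|^4\Big)^{1/4}\lesssim N^{13}Q^{5/16}Y^{1/2}.
\end{equation}

It remains to express $D^\pm(q)$ through sums of this form. In the variables of \eqref{split}, the pair $(u,v)$ carries the weight
\[ \frac{\rho(a)\rho(a')\rho(d')\rho(g)}{Z}\,\mathbf 1_{(a,g)=(a',d')=1}\,\overline{\xi(x(t))}\ \cdot\ \rho(b)\xi(b)\ \cdot\ \mathbf 1_{(a,b)=1}. \]
The first factor depends only on $t$ and is $\lesssim N^{-8}$. The second depends only on $b$ and is $\lesssim N^{-2}$. To separate the variables in the third, let $\Pi$ be a uniformly random divisor of $\prod_{p\in\cP}p$. Then $\mathbf 1_{(a,b)=1}$ is the mean value of
\[ \big(2^{\omega(a)}\mathbf 1_{a\mid\Pi}\big)\big(2^{\omega(b)}\mathbf 1_{(b,\Pi)=1}\big), \]
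and both of these factors are $\lesssim1$ by Lemma~\ref{sizes}.

Fix $\Pi$, and divide the sum over $h$ into $O(\log Q)$ ranges $Y/2<h\le Y$. In each range, the coefficient of $h$ is $O(Y^{-1/2})$. Applying \eqref{bilinear} and then averaging over $\Pi$, we obtain
\[ D^\pm(q)\lesssim N^{-10}\cdot N^{13}Q^{5/16}=Q^{1/2-3\delta}.\qedhere \]
\end{proof}

\section{Proof of Theorem~\ref{main}}

Given $c$ and $\varepsilon$, choose $\delta\in(0,1/16)$ such that
\[ c^2<\frac54-20\delta<c^2+\varepsilon. \]
Let $Q$ be large, and let $q\in(Q,2Q]$ be good. By Lemma~\ref{sizes}, we have $\|r\|_1^2\sqrt K/Q\lesssim Q^{-10\delta}$. Condition (i) and Lemmas~\ref{moments}, \ref{diagonal}, and \ref{dual} therefore give
\[ S_1\le2,\qquad S_2=(e^{i\phi}+o(1))G+O(1), \]
uniformly in $\nu$ and $|\phi|\le\pi$. Since $\Phi(N)=(\sqrt{1/16-\delta}+o(1))\Phi(q)$, we have
\[ \log G=\big(\sqrt{5/4-20\delta}+o(1)\big)\Phi(q). \]
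By \eqref{ratio}, the conclusion of the theorem holds for $q$.

By Lemma~\ref{good}, at most $Q^{1-10\delta+o(1)}$ primes in $(Q,2Q]$ remain, and
\[ 1-10\delta=\frac38+\frac12\Big(\frac54-20\delta\Big)<\frac38+\frac{c^2}2+\frac\varepsilon2. \]
Summing over dyadic intervals completes the proof. \qed

\section{Concluding remarks}

The exponent $5/8$ comes from two constraints. Suppose that the resonator has $q^\theta$ terms and that the dual sum has length $q^\eta$. The first sum in \eqref{afe} is under control when $\theta<(1+\eta)/2$. In \eqref{bilinear}, the second moment accommodates up to $q$ values of $t$, and the fourth moment up to $\sqrt q$ fractions $h/b$, so we need $2\theta+\eta<3/2$. The best choice is $\eta=1/4$. A larger constant would thus require a further source of cancellation.

The exceptional set enters only through Lemma~\ref{good}. The integers in $\cM$ are larger than every fixed power of $q$, and we know no way of comparing congruences with equations among them for an individual modulus. Whether the constant in \eqref{old} can be increased for every large prime remains open.

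Finally, the conjectures of Farmer, Gonek, and Hughes \cite{FGH} suggest that the maximum of $\log|L(1/2,\chi)|$ has order $\sqrt{\log q\log_2q}$, which is well above the scale $\Phi(q)$ considered here.

\begin{thebibliography}{99}

\bibitem{A} C. Aistleitner, \emph{Lower bounds for the maximum of the Riemann zeta function along vertical lines}, Math. Ann. \textbf{365} (2016), 473--496.

\bibitem{BS} A. Bondarenko and K. Seip, \emph{Large greatest common divisor sums and extreme values of the Riemann zeta function}, Duke Math. J. \textbf{166} (2017), 1685--1701.

\bibitem{BG} J. Bourgain and M. Z. Garaev, \emph{Sumsets of reciprocals in prime fields and multilinear Kloosterman sums}, Izv. Math. \textbf{78} (2014), 656--707.

\bibitem{BT} R. de la Bret\`eche and G. Tenenbaum, \emph{Sommes de G\'al et applications}, Proc. Lond. Math. Soc. (3) \textbf{119} (2019), 104--134.

\bibitem{DYZZ} Z. Dong, Q. Yang, S. Zhao, and G.-L. Zhou, \emph{Small values of zeta and $L$-functions for $1/2<\sigma\le1$}, arXiv:2612.28127.

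\bibitem{DZ} Z. Dong and S. Zhao, \emph{Large values of Dirichlet $L$-functions and their derivatives}, arXiv:2612.07569.

\bibitem{FGH} D. W. Farmer, S. M. Gonek, and C. P. Hughes, \emph{The maximum size of $L$-functions}, J. Reine Angew. Math. \textbf{609} (2007), 215--236.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, Amer. Math. Soc., Providence, RI, 2004.

\bibitem{K} A. A. Karatsuba, \emph{Analogues of Kloosterman sums}, Izv. Math. \textbf{59} (1995), 971--981.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{On the distribution of reduced residues}, Ann. of Math. (2) \textbf{123} (1986), 311--333.

\bibitem{S} K. Soundararajan, \emph{Extreme values of zeta and $L$-functions}, Math. Ann. \textbf{342} (2008), 467--486.

\end{thebibliography}

\end{document}
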